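# The cohomology of GL₃ of an affine elliptic curve: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wendt described the torsion of $H^*(\mathrm{GL}_3(\mathbb F_q[E]);\mathbb F_\ell)$ over the ring of Chern classes, for an affine elliptic curve $E$. We give a short, independent proof that needs no description of the quotient of the building. It rests on one exact sequence, coming from the Krull–Schmidt theorem, and one Euler characteristic. Part (3) of Wendt's theorem is false as printed, and we prove the correct version. The same exact sequence determines the torsion-free quotient.

## 1. Introduction

Let $\bar E$ be an elliptic curve over $k=\mathbb F_q$, of characteristic $p$, with origin $O$. Put $A=k[\bar E\setminus\{O\}]$ and $\Gamma=\mathrm{GL}_3(A)$. Let $\ell\ge5$ be a prime dividing $q-1$. All homology and cohomology has coefficients in $F=\mathbb F_\ell$. Write
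$$P=\operatorname{Pic}A=\bar E(k),\qquad h=|P|,\qquad r=\dim\operatorname{Hom}(P,F),$$
and let $N_a$ be the number of three-element subsets of $P$ with sum zero.

The Chern classes of the standard representation make $H^*(\Gamma)$ a module over $F[c_1,c_2,c_3]$. The function field analogue of Quillen's conjecture [Q1, 14.7] predicts that this module is free.

The action of $\Gamma$ on its Bruhat–Tits building $X$ gives the isotropy spectral sequence
$$E_1^{s,t}=\prod_{\sigma\in X/\Gamma,\ \dim\sigma=s}H^t(\Gamma_\sigma)\ \Longrightarrow\ H^{s+t}(\Gamma).$$
It defines ideals $R_1\subset R_2\subset H^*(\Gamma)$ with $R_1=E_\infty^{2,*}$ and $R_2/R_1=E_\infty^{1,*}$. As in [W1], we grade these two modules by $t$.

**Theorem A.**

1. *$R_2$ is exactly the $F[c_1,c_2,c_3]$-torsion submodule of $H^*(\Gamma)$. The Chern ring acts on it through the projection onto $F[c_1]$ given by $c_2\mapsto c_1^2/3$, $c_3\mapsto c_1^3/27$.*
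2. *$R_1$ is free over $F[c_1]$, with Hilbert series*
$$\frac{(q^3-r)(1+T)}{1-T^2}.$$
3. *$R_2/R_1$ is free over $F[c_1]$, with Hilbert series*
$$\frac{(N_a+r)\,T(1+T)^2}{1-T^2}.$$

*The kernel of the Quillen homomorphism (restriction to all elementary abelian $\ell$-subgroups) is nonzero and free over $F[c_1]$. It contains $R_2$, with equality if and only if $\ell^2\nmid q-1$.*

### Previous work

The case of $\mathrm{GL}_2$ is due to Takahashi [Ta] and Knudson [Kn, §4.5]. For $\mathrm{GL}_3$, the only treatment I know is Wendt's [W1, Theorem 1.1]. It starts from the equivariant cell structure of $X$ given in [W2], which is obtained by examining the link of every non-stable rank three bundle. It then evaluates the spectral sequence using a second filtration, alternating polynomials, and explicit generators for each type of stabilizer.

### What is new

**The statement.** Parts (1) and (2) are Wendt's, in the same generality, with the projection made explicit. His part (3) asserts freeness over $F[c_1,c_2]$, with an extra factor $1-T^4$ in the denominator. **That assertion is false for every admissible curve and prime**, and Theorem A(3) replaces it. Section 6 confirms the error from the local computations in [W1] alone.

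**The proof.** We use no result of [W1] or [W2].

- All rows $t>0$ of the $E_2$-page come from one exact sequence (§4). It reduces them to the equation $f(a)+f(b)+f(c)=0$ for $a+b+c=0$ in $P$.
- For the row $t=0$ we need only the Euler characteristic of $X/\Gamma$. We compute it by counting polystable objects (§3), without classifying any unstable bundles.

Section 7, which is not needed for Theorem A, treats $H^*(\Gamma)/R_2$.

Several ideas are borrowed. Comparing the unstable locus with the Tits building goes back to Serre [Se] and Quillen [Gr]; see also [BV]. The count in §3 is a simple case of wall-crossing for parabolic bundles [BH]. Section 4 is in the spirit of Henn's centralizer method [He]. The role of the two stable bundles, and the use of $H^1(\Gamma)$ to find $d_2$, are Wendt's.

## 2. Standard facts

We use the following classical results.

**Steinitz.** A finitely generated projective $A$-module is determined by its rank and determinant.

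**Atiyah** [At]; see also [BBDG]. Fix $n\geq1$ and a line bundle $L$ on $\bar E$.

- If $\deg L$ is prime to $n$, there is exactly one stable bundle of rank $n$ and determinant $L$. Its automorphisms are scalars.
- If $\deg L=0$, the polystable bundles of rank $n$ and determinant $L$ correspond to the divisors in $|L(nO)|$. So there are $(q^n-1)/(q-1)$ of them.

These statements descend from $\bar k$ to $k$ by Lang's theorem, since automorphism groups of bundles are connected.

**Bass–Milnor–Serre** [BMS]. The group $\mathrm{SL}_3(A)$ is generated by elementary matrices, hence is perfect.

**Swan** [Sw]. If a finite group has an abelian Sylow $\ell$-subgroup, restriction to the normalizer of that subgroup is an isomorphism in mod $\ell$ cohomology.

### Normed modules

Let $K$ be the fraction field of $A$ and $K_\infty$ its completion at $O$. A *normed module* is a finitely generated projective $A$-module $M$ with an ultrametric norm on $M\otimes K_\infty$. In a suitable basis,
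$$\Big\|\sum a_ib_i\Big\|=\max_i|a_i|\,q^{-\alpha_i}.$$
The multiset of *weights* $\alpha_i \bmod \mathbb Z$ is an invariant. Normed modules with integral weights are the same as vector bundles on $\bar E$. Morphisms are $A$-linear maps that do not increase norms. Endomorphism rings are finite and idempotents split, so the Krull–Schmidt theorem holds.

In rank one, put $\deg M=\dim_k(M/Aw)-\log_q\|w\|$ for any nonzero $w\in M$. In general put $\deg M=\deg\det M$. Degree is additive in exact sequences. If a morphism $M\to M'$ is bijective over $K$, then $\deg M\le\deg M'$, with equality only for isomorphisms.

Submodules will always be saturated, and $U\vee V$ denotes the saturation of $U+V$. We call submodules of rank one and two *lines* and *planes*. The morphism $U/(U\cap V)\to(U\vee V)/V$ gives
$$\deg(U\cap V)+\deg(U\vee V)\ge\deg U+\deg V.\tag{1}$$

A normed module of degree zero is *stable* if all its proper nonzero submodules have negative degree. It is *polystable* if it is a direct sum of stable ones. We use the following criterion.

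> **(P)** A normed module $M$ of degree zero is polystable if and only if each submodule $U$ of degree $\ge0$ has a complement $V$ over $K$ of degree $\ge0$. In that case $M=U\oplus V$ as normed modules, and $U,V$ are polystable of degree zero.

Indeed, for such a pair, comparing degrees shows that $U\oplus V\to M$ is an isomorphism and that both degrees vanish. So the condition says that $M$ is a semisimple object in the abelian category of semistable objects of degree zero.

### The building

Let $M$ be projective of rank $n\in\{2,3\}$. Its building $X(M)$ is the space of norms of degree zero [GI]. It is a complete CAT(0) space, and any two points lie in an apartment [AB]. The points of
$$Y(M)=X(M)/\mathrm{GL}(M)$$
are the isomorphism classes of such norms. In a suitable basis, each chamber is
$$\{\alpha_1\ge\dots\ge\alpha_n\ge\alpha_1-1,\ \textstyle\sum\alpha_i=0\}.$$
We call $\alpha$ the *type* of the point. It is determined by the weights. Hence $\mathrm{GL}(M)$ preserves types, and stabilizers, which are finite, fix their cells pointwise.

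Let $U$ be a proper nonzero submodule. By the formula for the norm, on an apartment $\deg_xU$ is a minimum of functions
$$d+\alpha_i\quad(U\text{ a line}),\qquad d-\alpha_i\quad(U\text{ a plane}),\qquad d\in\mathbb Z.\tag{2}$$
So $x\mapsto\deg_xU$ is concave along geodesics. Two functions in this minimum agree only along a wall, so on each chamber $\deg_xU$ is a single function (2).

## 3. The Euler characteristic

**Proposition 1.** *If $M$ has rank $2$, then $Y(M)$ is a tree. If $M$ has rank $3$, then $H_*(Y(M))$ is finite-dimensional and $\chi(Y(M))=1+q^3$.*

In this section only, when $n=3$, we cut each chamber in two along the median $\alpha_2=0$. By (2), the sign of every $\deg_xU$ is then constant on open cells. Let
$$\kappa(M)=\sum(-1)^{\dim c},$$
summed over the orbits of open cells $c$ whose points are polystable. We first compute $\kappa(M)$, and then show that it equals $\chi(Y(M))$.

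**Lemma 2.** *The sum is finite. It equals $1$ in rank $2$ and $1+q^3$ in rank $3$.*

*Proof.* **Rank 2.** The types are $(\theta,-\theta)$ with $0\le\theta\le\frac12$. By Atiyah there are $q+1$ polystable orbits with $\theta=0$.

Vertices with $\theta=\frac12$ are rescaled bundles of degree one. They give one stable orbit, with scalar stabilizer. For $\theta>0$, each $\deg_xU$ is nonzero and has the same sign as at the adjacent vertex with $\theta=\frac12$. So the number of polystable orbits of type $(\theta,-\theta)$ is
$$m_\theta=q+1\quad(0<\theta<\tfrac12),\qquad m_{1/2}=1,$$
and all of these are stable. Thus $\kappa=(q+1)-(q+1)+1=1$.

**Rank 3.** Put $\nu=q^2+q+1$. The vertices of a chamber have types
$$0,\qquad v_+=(\tfrac23,-\tfrac13,-\tfrac13),\qquad v_-=(\tfrac13,\tfrac13,-\tfrac23).$$
After rescaling, the last two are bundles $\mathcal V\subset\mathcal V'$ of degrees $1$ and $2$, with $\alpha=(1,0,0)$ and $(1,1,0)$.

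*Type $0$.* By Atiyah there are $\nu$ polystable orbits.

*Off the median.* Here no $\alpha_i$ is an integer. Each $\deg_xU$ is nonzero and has the same sign as at the vertex $v_\pm$ on the same side. So the polystable cells are those containing a stable vertex of type $v_\pm$. For each of the two types there is one stable orbit, with scalar stabilizer. Each contributes
$$1-2\nu+(q+1)\nu=q^3.$$

*Type $(\theta,0,-\theta)$, with $0<\theta\le\frac12$.* We claim that there are $\nu m_\theta$ polystable orbits. The non-stable ones are sums of a line bundle of degree zero and a stable object of type $(\theta,-\theta)$. There are $hm_\theta$ of these.

By (2), a point of this type is stable exactly when $\mathcal V$ is stable and no line has degree function $\alpha_2$ on the chamber. (A plane with degree function $-\alpha_2$ would destabilize $\mathcal V$.) The second condition says that no line has degree $0$ in $\mathcal V$ and degree $1$ in $\mathcal V'$.

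Fix the stable bundle $\mathcal V$. The $\nu$ choices of $\mathcal V'$ correspond to the lines $\ker(\mathcal V_O\to\mathcal V'_O)$ in the fibre $\mathcal V_O$, and each choice gives $m_\theta$ points. We must exclude exactly the fibres of line subbundles of degree zero.

For each of the $h$ line bundles $L$ of degree zero, Riemann–Roch and stability give
$$\dim\operatorname{Hom}(L,\mathcal V)=1+\dim\operatorname{Hom}(\mathcal V,L)=1.$$
The image of $L$ is saturated, again by stability. These $h$ subbundles have distinct fibres at $O$: otherwise two of them would span a rank two subbundle of degree at least $1$. So there are $(\nu-h)m_\theta$ stable orbits, proving the claim.

Altogether, $\kappa=\nu+2q^3-(q+1)\nu+\nu=1+q^3$. ∎

We need two elementary observations. All complexes here are finite-dimensional, and stabilizers fix their cells pointwise.

**(a)** Let $Z$ be an invariant subcomplex of a product $X_1\times X_2$ of $H$-complexes. The fibre of $Z/H\to X_1/H$ over a point of a cell $c$ is $Z_c/H_c$, where $Z_c\subset X_2$ is the slice. Filtering by skeleta of $X_1$ gives a spectral sequence from the reduced homology of these fibres to the homology of the mapping cone.

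So the map is a homology isomorphism if all fibres are acyclic. If all but finitely many are acyclic and the rest are finite complexes, the cone has finite-dimensional homology. If moreover $H_*(Z/H)$ is finite-dimensional, then so is $H_*(X_1/H)$, and
$$\chi(X_1/H)-\chi(Z/H)=\sum_{c\in X_1/H}(-1)^{\dim c}\bigl(1-\chi(Z_c/H_c)\bigr).$$

**(b)** The quotient of a nonempty convex subcomplex of $X(M)$ by a locally finite group is acyclic. For a finite group, contract along geodesics to a fixed point. In general, take the direct limit of the cellular chain complexes over finite subgroups.

*Proof of Proposition 1.* We show that $\chi(Y(M))=\kappa(M)$, first for $n=2$ and then for $n=3$. For $n=2$ this makes $Y(M)$ a connected graph with $\chi=1$, hence a tree.

Put $H=\mathrm{GL}(M)$. Let $\mathcal T$ be the complex of flags of proper nonzero submodules of $M$. By Steinitz, $\mathcal T/H$ is finite. Let $\mathcal T_x\subset\mathcal T$ be the subcomplex spanned by the $U$ with $\deg_xU\ge0$. We project the subcomplex
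$$Z=\{(x,y):y\in\mathcal T_x\}\subset X(M)\times\mathcal T$$
to each factor.

**Projection to $\mathcal T$.** The slice over a flag $\tau$ is
$$X_\tau=\{x:\deg_xU\ge0\text{ for all }U\in\tau\}.$$
It is convex by concavity of the degree. It is nonempty, as one sees by splitting the flag.

If $\tau$ is a full flag, then $H_\tau$ is locally finite, so $X_\tau/H_\tau$ is acyclic by (b). Otherwise $n=3$ and $\tau$ has a graded piece $M'$ of rank two. Then $H_\tau\to\mathrm{GL}(M')$ is onto, with locally finite kernel. By (b), both maps
$$X_\tau/H_\tau\longleftarrow(X_\tau\times X(M'))/H_\tau\longrightarrow Y(M')$$
have acyclic fibres. Since $Y(M')$ is a tree, $X_\tau/H_\tau$ is again acyclic. Hence $H_*(Z/H)\cong H_*(\mathcal T/H)$.

**Projection to $X(M)$.** If $x$ is not polystable, then $\mathcal T_x$ is a tree. To see this, use (P) to choose $U\in\mathcal T_x$ with no complement in $\mathcal T_x$.

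- If $n=2$, then $\mathcal T_x=\{U\}$.
- If $n=3$ and $U$ is a line, every plane of $\mathcal T_x$ contains $U$. By (1), every other line $V\in\mathcal T_x$ lies in exactly one such plane, namely $U\vee V$.
- If $U$ is a plane, argue dually with $U\cap V$.

The quotient of a tree by a finite group is acyclic. So (a) gives finite-dimensionality and
$$\begin{aligned}\chi(Y(M))-\chi(\mathcal T/H)&=\sum_{c\text{ polystable}}(-1)^{\dim c}\bigl(1-\chi(\mathcal T_c/H_c)\bigr)\\&=\kappa(M)-\sum_{\tau\in\mathcal T/H}(-1)^{\dim\tau}\kappa_\tau .\end{aligned}$$
Here $\kappa_\tau$ is the signed number of $H_\tau$-orbits of polystable cells in $X_\tau$. Each $\mathcal T_c$ in the sum is finite, since its vertices are images of idempotent endomorphisms.

By (P), a polystable point of $X_\tau$ is the direct sum of its graded pieces, and these are arbitrary polystable objects of degree zero. A piece of rank one has a unique norm of degree zero. So $\kappa_\tau=1$ for a full flag. Otherwise the orbits of type $(\theta,0,-\theta)$ correspond to the polystable orbits of type $(\theta,-\theta)$ in $X(M')$, and $\kappa_\tau=\kappa(M')=1$.

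The last sum is therefore $\chi(\mathcal T/H)$, and $\chi(Y(M))=\kappa(M)$. ∎

## 4. The positive rows

### Removing the centre

Let $\mu$ be the Sylow $\ell$-subgroup of the scalars. Let $\Gamma'$ consist of the matrices whose determinant has order prime to $\ell$. Since $\ell\ne3$, we have $\Gamma=\mu\times\Gamma'$. The group $\Gamma'$ maps onto
$$G=\Gamma/k^\times$$
with kernel of order prime to $\ell$, and scalars act trivially on $X=X(A^3)$. So the cohomology, spectral sequence and filtration of $\Gamma$ are those of $G$ tensored with $B=H^*(\mu)$.

The ring $B$ has Hilbert series $(1+T)/(1-T^2)$. It is free over $F[z]$, where $z$ is the Chern class of $\mu\subset k^\times$. The standard representation of $\Gamma'$ has Chern classes $0,\bar c_2,\bar c_3\in H^*(G)$. The formula for twisting by a character gives
$$c_1=3z,\qquad c_2=3z^2+\bar c_2,\qquad c_3=z^3+z\bar c_2+\bar c_3.\tag{3}$$
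Thus the Chern ring is $F[c_1]\otimes F[\bar c_2,\bar c_3]$. **From now on the spectral sequence is that of $G$.**

### The torus

Write $H^*(k^\times)=F[\xi]\otimes\Lambda(\eta)$, and identify each $H^t(k^\times)$ with $F$. Let $S=(k^\times)^3/k^\times$, with coordinate maps $\lambda_1,\lambda_2,\lambda_3:k^\times\to S$. For $t>0$, define $\Sigma_3$-modules $J^t$ and $Q^t$ by
$$0\to J^t\to H^t(S)\xrightarrow{(\lambda_1^*,\lambda_2^*,\lambda_3^*)}F^3\to Q^t\to0 .$$

**Lemma 3.** *For $t=1,2$, the sum of coordinates identifies $Q^t$ with $F$. For $t\ge3$ we have $Q^t=0$. Also $J^1=0$.*

*Proof.* Use $\lambda_1,\lambda_2$ to write $H^*(S)=F[\xi_1,\xi_2]\otimes\Lambda(\eta_1,\eta_2)$. Since $\lambda_1\lambda_2\lambda_3=1$, the three restrictions send $(\xi_1,\xi_2)$ to $(\xi,0)$, $(0,\xi)$ and $(-\xi,-\xi)$, and likewise for $\eta$.

For $t=1,2$ the image is spanned by $(1,0,-1)$ and $(0,1,-1)$. For $t\ge3$ it contains $(1,0,\pm1)$ and $(0,1,\pm1)$. It also contains $(0,0,\pm1)$, the image of $\xi_1$ times the monomial of degree $t-2$ in $\xi_2,\eta_2$. ∎

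### The exact sequence

Let $\Omega=\{(a_1,a_2,a_3)\in P^3:a_1+a_2+a_3=0\}$. For an $F[\Sigma_3]$-module $V$, let $[V]$ denote the space of equivariant maps $\Omega\to V$.

**Proposition 4.** *For $t>0$ we have $E_2^{2,t}=0$ and an exact sequence*
$$0\to[J^t]\to E_2^{0,t}\to F^P\xrightarrow{\ \partial\ }[Q^t]\to E_2^{1,t}\to0,\tag{4}$$
*where $(\partial f)(a_1,a_2,a_3)$ is the class of $(f(a_1),f(a_2),f(a_3))$.*

*Proof.* A rank one idempotent $e\in M_3(A)$ defines $\lambda_e:k^\times\to G$ by $a\mapsto ae+1-e$. Its fixed subcomplex $X^e$ consists of the norms for which $e$ is an endomorphism. So $X^e\cong X(\ker e)\times\mathbb R$, the last coordinate being the degree of $\operatorname{im}e$.

A *frame* is an ordered triple $\mathbf e=(e_1,e_2,e_3)$ of orthogonal rank one idempotents. It defines an embedding $S\to G$, whose fixed set $X^{\mathbf e}$ is an apartment. Put
$$Y_1=\Big(\coprod_eX^e\Big)\Big/G,\qquad Y_3=\Big(\coprod_{\mathbf e}X^{\mathbf e}\Big)\Big/G .$$
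By Steinitz, $Y_1$ has one component $Y(\ker e)\times\mathbb R$ for each element of $P$, and $Y_3$ has one component $\mathbb R^2$ for each element of $\Omega$. All these components are contractible, by Proposition 1.

Restriction to these tori gives a commutative square of cochain complexes
$$\begin{array}{ccc}E_1^{*,t}&\longrightarrow&C^*(Y_1;F)\\ \downarrow&&\downarrow\\ C^*(Y_3;H^t(S))^{\Sigma_3}&\longrightarrow&C^*(Y_3;F^3)^{\Sigma_3}.\end{array}$$
The right-hand map sends $f$ to $(\sigma,\mathbf e)\mapsto(f(\sigma,e_i))_i$.

We claim that the vertical maps identify the kernels and the cokernels of the two rows. This can be checked over one orbit of simplices $\sigma$ at a time. Decompose the normed module at an interior point of $\sigma$ into indecomposables.

An indecomposable of rank $m$ has a local endomorphism ring, whose residue field $k'$ has degree dividing $m$. Indeed, $k'$ lifts to a subfield, which makes $K^m$ a vector space over the field $K\otimes_kk'$. Moreover $[k'^\times:k^\times]\equiv[k':k]\not\equiv0\pmod\ell$.

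- **One summand.** Modulo a normal $p$-subgroup, $G_\sigma$ is $k'^\times/k^\times$. All four terms vanish.
- **Two summands.** Modulo a normal $p$-subgroup, $G_\sigma$ is $k'^\times$. By Krull–Schmidt there is one conjugacy class of $e$ and no frame. The top map is the isomorphism $\lambda_e^*$, and the bottom row vanishes.
- **Three summands.** Let $W\subset\Sigma_3$ be the group permuting isomorphic summands. By Krull–Schmidt the bottom row is $H^t(S)^W\to(F^3)^W$, and the classes of $e$ correspond to $\{1,2,3\}/W$. So the right-hand map is an isomorphism. Modulo a normal $p$-subgroup, $G_\sigma$ is $(\prod_j\mathrm{GL}_{n_j}(k))/k^\times$, where the $n_j$ are the multiplicities. In this group $S$ has index congruent to $|W|$ modulo $\ell$. So the $\ell$-part of $S$ is a Sylow subgroup, with normalizer $S\rtimes W$. By Swan's theorem the left-hand map is also an isomorphism.

This proves the claim. Since $6$ is invertible in $F$, we obtain an exact sequence of complexes
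$$0\to C^*(Y_3;J^t)^{\Sigma_3}\to E_1^{*,t}\to C^*(Y_1;F)\to C^*(Y_3;Q^t)^{\Sigma_3}\to0 .$$
The three complexes other than $E_1^{*,t}$ have cohomology only in degree zero, where it is $[J^t]$, $F^P$ and $[Q^t]$. Splitting into two short exact sequences gives the proposition. ∎

For $t=1,2$, the space $[Q^t]$ has dimension $|\Omega/\Sigma_3|=N_a+h$, because the triples with a repeated entry are the $h$ triples $\{a,a,-2a\}$. The kernel of $\partial$ consists of the functions with
$$f(a)+f(b)+f(c)=0\quad\text{whenever }a+b+c=0 .$$
This gives in turn $3f(0)=0$, $f(-a)=-f(a)$ and additivity. So $\ker\partial=\operatorname{Hom}(P,F)$. With Lemma 3, we obtain
$$\dim E_2^{0,1}=r,\qquad \dim E_2^{1,1}=\dim E_2^{1,2}=N_a+r,\qquad E_2^{1,t}=0\ \ (t\ge3).\tag{5}$$

## 5. Proof of Theorem A

**Parts (2) and (3).** By Bass–Milnor–Serre, $H^1(\Gamma)=H^1(k^\times)$ is one-dimensional. Hence $H^1(G)=0$. It follows that $E_2^{1,0}=0$ and that $d_2:E_2^{0,1}\to E_2^{2,0}$ is injective.

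The bottom row of $E_2$ is $H^*(Y(A^3))$, so Proposition 1 gives $\dim E_2^{2,0}=q^3$. There are no other differentials, since $E_2^{2,t}=0$ for $t>0$. By (5), the only terms of $E_\infty$ with $s>0$ are
$$\dim E_\infty^{2,0}=q^3-r,\qquad\dim E_\infty^{1,1}=\dim E_\infty^{1,2}=N_a+r .$$
Tensoring with $B$ proves (2) and (3).

**Part (1).** We have $R_2=B\otimes\bar R$, where $\bar R\subset H^*(G)$ is an ideal concentrated in degrees $2$ and $3$. So $\bar c_2$ and $\bar c_3$ annihilate $R_2$. By formula (3), $R_2$ is torsion and the Chern ring acts as stated.

Conversely, restriction to the tori of frames,
$$E_2^{0,t}\longrightarrow[H^t(S)],\tag{6}$$
is injective. This is clear for $t=0$. For $t>0$, an element of the kernel maps to zero in $F^P$, because every $a\in P$ occurs in the triple $(a,-a,0)$. By (4) the element lies in $[J^t]$, where (6) is the inclusion.

So $H^*(\Gamma)/R_2$ embeds by restriction in a finite product of copies of $H^*((k^\times)^3)$. Each copy is free over a polynomial ring in three variables, and the $c_i$ act as the elementary symmetric polynomials. Hence $H^*(\Gamma)/R_2$ is torsion-free.

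**The Quillen homomorphism.** Every finite subgroup fixes a vertex. So the kernel contains $R_2$, which is nonzero since $r\le2<q^3$. The kernel is a graded submodule of the free $F[c_1]$-module $B\otimes H^*(G)$, so it is free over $F[c_1]$.

If $\ell^2\nmid q-1$, the Sylow $\ell$-subgroup of $(k^\times)^3$ is elementary abelian, and the embedding above shows that the kernel equals $R_2$. If $\ell^2\mid q-1$, the degree one class of $B$ vanishes on all elements of order $\ell$ but does not lie in $R_2$. ∎

## 6. The printed statement

Counting $\Omega$ gives $6N_a=h^2-3h+2|P[3]|$. The hypotheses force $q\ge8$, so $h\ge4$ by Hasse's bound, and $N_a>0$. The series in [W1, Theorem 1.1(3)] therefore always has a double pole at $T=1$, whereas ours has a simple pole.

The discrepancy can also be seen within [W1]. There $R_2/R_1$ is the cokernel of a map from vertex terms to edge terms of a finite graph. Each edge meets exactly one vertex of type II and contributes the series
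$$\varepsilon=T(1+T)^2/(1-T^2)^2 .$$
By [W1, §4.2 and Propositions 5.6–5.9], the local data are:

| Vertex type | Edges | Series of the image | Series of the cokernel |
|---|---|---|---|
| IIa | 3 | $(2+T^2)\varepsilon$ | $(1-T^2)\varepsilon$ |
| IIb | 2 | $(1+T^2)\varepsilon$ | $(1-T^2)\varepsilon$ |
| IIc | 1 | $T^2\varepsilon$ | $(1-T^2)\varepsilon$ |
| IId | 1 | $\varepsilon$ | $0$ |

The global cokernel is a quotient of the sum of these local cokernels, so its series has at most a simple pole. The error enters in [W1, Proposition 6.10].

Also, the "natural projection" in [W1, Theorem 1.1(2)] must be read as in Theorem A. It cannot send $c_3$ to zero: by formula (3), $c_3$ is monic in $z$, so it is not a zero divisor on $H^*(\Gamma)$.

## 7. Complement: the torsion-free quotient

Let $I=H^*(\Gamma)/R_2$. Let $D^1\subset I$ consist of the classes vanishing on the centre. Let $D^2\subset D^1$ consist of those vanishing on all tori $k^\times e+k^\times(1-e)$, with $e$ a rank one idempotent. This is Wendt's detection filtration. Put $N_c=|P[3]|$ and $N_b=h-N_c$.

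**Theorem B.**

1. *$D^2$ is free of rank $8h^2$ over $F[c_1,c_2,c_3]$, with series*
$$\frac{T^2(1+T)^2(1+T^3)\bigl((1+2T^2+2T^4+T^6)N_a+(T^2+T^4+T^6)N_b+T^6N_c\bigr)}{(1-T^2)(1-T^4)(1-T^6)} .$$
2. *$D^1/D^2$ is free over $F[c_1,c_2]$, with series $rT^2/(1-T)+hT^3/(1-T)^2$.*
3. *$I/D^1\cong B$.*
4. *$I$ is free over $F[c_1,c_2,c_3]$ if and only if $r=0$.*

Parts (1) and (3) agree with [W1, Theorem 1.3], and part (2) corrects its series. Part (4) confirms that $I$ need not be free. However, it shows that $I$ is free under the hypotheses of [W1, Theorem 1.4], contrary to that theorem.

*Proof.* By §5, $I=B\otimes\bar I$, where $\bar I$ is $E_2^{0,*}$ with its degree one part removed. Put $J=\bigoplus_{t>0}J^t$. Then $D^1=B\otimes\bar I^{>0}$ and $D^2=B\otimes[J]$. This gives part (3).

By sequence (4), $\bar I^{>0}/[J]$ has dimension $0$ in degree $1$, dimension $r$ in degree $2$, and dimension $h$ in all higher degrees. It embeds in $H^*(k^\times)^P$, where $\bar c_2=c_2-c_1^2/3$ acts injectively, as $-\xi^2/3$. So it is free over $F[\bar c_2]$, which proves part (2).

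Next, $[H^*(S)]$ is finitely generated and free over $F[\bar c_2,\bar c_3]$, being a direct summand of $H^*(S)^\Omega$. Inside it, $[J]$ is defined by the equations $\lambda_1^*u(a_1,a_2,a_3)=0$.

The image of (6) is defined by the condition that $\lambda_1^*u(a_1,a_2,a_3)$ be a function $f(a_1)$ of $a_1$ alone. The condition is clearly necessary. In degree zero it forces $u$ to be constant. In positive degree it gives $\partial f=0$, so $f$ lifts to $E_2^{0,t}$, and the lift differs from $u$ by an element of $[J^t]$.

Thus $[J]$ and $E_2^{0,*}$ are both kernels of maps from a free module to a finite sum of copies of $H^*(k^\times)$. The images have positive depth, hence projective dimension at most one by the Auslander–Buchsbaum formula. So both kernels are free.

If $r=0$, then $\bar I=E_2^{0,*}$ is free. If $r>0$, then $E_2^{0,*}/\bar I$ is nonzero of finite length. It has projective dimension two, so $\bar I$ is not free. This proves part (4).

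Finally, $[J]$ is a sum of $N_a$, $N_b$ and $N_c$ copies of $J^W$ for $W=1,\Sigma_2,\Sigma_3$ respectively. Quillen's computation for finite general linear groups [Q2] gives the series of $H^*(S)^W$ as the product below. By Lemma 3, $J^W$ therefore has series
$$\prod_d\frac{1+T^{2d-1}}{1-T^{2d}}-1-\frac{mT}{1-T}+T+T^2 .$$
In the three cases $m=3,2,1$, and $d$ runs over $(1,1)$, $(1,2)$, $(2,3)$. Summing and multiplying by the series of $B$ gives the formula in part (1). The rank is $8(6N_a+3N_b+N_c)=8h^2$. ∎
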